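\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ML}{\mathrm{ML}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\Beta}{\mathrm{Beta}}

\title{The binary embedding of the stable line-breaking construction\\ via edge counts}
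\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rembart and Winkel turned the branch point weights in the Goldschmidt--Haas line-breaking construction into lengths of subtrees. They showed that the resulting binary trees converge to a stable tree whose branch points are replaced by rescaled independent Ford trees. We give a short proof of these results, including compactness and the explicit scaling factors. Every edge length can be recovered by counting the branches that are later grafted on the edge. This reduces all the independence statements to a factorisation of the transition probabilities of a discrete Markov chain.
\end{abstract}

\section{Introduction}

The stable trees of Duquesne and Le Gall \cite{DLG} are compact continuum random trees (CRTs). They are the scaling limits of critical Galton--Watson trees whose offspring law is attracted to a stable law of exponent $\alpha\in(1,2]$, and we label them by the \emph{index} $\beta=1-1/\alpha\in(0,1/2]$. The case $\beta=1/2$ is the Brownian CRT. Aldous \cite{Ald} built it by cutting the half-line into segments and grafting each one at a uniform point of the tree formed by its predecessors. For $\beta<1/2$ the branch points have infinite degree, so a line-breaking construction must be able to return to them. Goldschmidt and Haas \cite{GH} achieved this by giving them weights.

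Their cut points come from a Markov chain. For $\gamma\in(0,1)$, let $g_\gamma$ be the Mittag-Leffler density on $(0,\infty)$, and let $\ML(\gamma,\theta)$ be the law with density proportional to $s^{\theta/\gamma}g_\gamma(s)$; see Section \ref{secml}. The \emph{Mittag-Leffler Markov chain} of index $\gamma$ has transition density
\begin{equation}\label{trans}
f_\gamma(s,t)=\frac{\gamma}{\Gamma(1/\gamma-1)}\,(t-s)^{1/\gamma-2}\,\frac{t\,g_\gamma(t)}{g_\gamma(s)},\qquad 0<s<t.
\end{equation}
We fix $\beta\in(0,1/2)$, leaving the degenerate case $\beta=1/2$ to Remark \ref{brownian}, and put
\[
a=\frac1\beta-2,\qquad \beta'=\frac{\beta}{1-\beta}=\frac1{1+a}.
\]
In Algorithms \ref{algGH} and \ref{alg2c}, $(S_k,k\ge0)$ is the chain of index $\beta$ started from $\ML(\beta,\beta)$, we write $\Delta_k=S_k-S_{k-1}$, and $(B_k,k\ge0)$ is an independent i.i.d.\ $\Beta(1,a)$ sequence. In every algorithm the chain is sampled first, and each later choice uses fresh randomness.

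\begin{algorithm}[Goldschmidt--Haas \cite{GH}]\label{algGH}
Let $\cT_0$ be a segment of length $S_0$, rooted at an end $\rho$. Branch points $v_1,v_2,\ldots$ are numbered as they appear, and $v_i$ has weight $W_k^{(i)}$ in $\cT_k$, taken to be $0$ until it appears. To pass from $k$ to $k+1$,
\begin{enumerate}
\item choose $J_k\in\cT_k$ according to the probability measure $S_k^{-1}\big(\Leb+\sum_iW_k^{(i)}\delta_{v_i}\big)$;
\item graft a segment of length $B_k\Delta_{k+1}$ at $J_k$, and add $(1-B_k)\Delta_{k+1}$ to the weight of $J_k$.
\end{enumerate}
\end{algorithm}

The completion of $\bigcup_k\cT_k$ is a stable tree of index $\beta$. Goldschmidt and Haas asked whether the weights can be understood as lengths. The answer of Rembart and Winkel \cite{RW} involves the continuum version of Ford's alpha model \cite{Ford}. An edge is \emph{external} if its end further from the root is a leaf, and \emph{internal} otherwise. To \emph{cut an edge at proportion $D$} means that the piece nearer the root receives the fraction $D$ of its length.

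\begin{algorithm}[Ford tree growth \cite{HMPW,PW}]\label{algFord}
Let $(S_m',m\ge1)$ be the Mittag-Leffler Markov chain of index $\beta'$ started from $\ML(\beta',1-\beta')$, and let $\cF_1$ be a segment of length $S_1'$, rooted at an end. To pass from $m$ to $m+1$,
\begin{enumerate}
\item choose an edge of $\cF_m$ with probability proportional to its length;
\item cut it at a $\Beta(1,a)$ proportion if it is external, and at a uniform proportion otherwise;
\item graft a segment of length $S_{m+1}'-S_m'$ at the cut point.
\end{enumerate}
\end{algorithm}

The completion $\cF$ of $\bigcup_m\cF_m$ is the \emph{Ford CRT} of index $\beta'$. We write $\Omega_m$ for the leaf that first appears in $\cF_m$. The next algorithm grows trees $\cT_k^*$ with marked subtrees $\cR_k^{(i)}$, $i\ge1$, called \emph{components}. These are numbered as they appear, with $\cR_k^{(i)}=\{\rho\}$ until then. Points where the marking changes count as vertices.

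\begin{algorithm}[Two-colour line-breaking construction \cite{RW}]\label{alg2c}
Let $\cT_0^*$ be an unmarked segment of length $S_0$, rooted at an end $\rho$. To pass from $k$ to $k+1$,
\begin{enumerate}
\item choose an edge of $\cT_k^*$ with probability proportional to its length;
\item cut it at a $\Beta(1,a)$ proportion if it is an external edge of a component, and at a uniform proportion otherwise;
\item graft at the cut point a marked edge of length $(1-B_k)\Delta_{k+1}$, followed by an unmarked edge of length $B_k\Delta_{k+1}$. The marked edge joins the component of the chosen edge if that edge is marked, and starts a new component otherwise.
\end{enumerate}
\end{algorithm}

Let $M_k^{(i)}$ be the number of leaves of $\cR_k^{(i)}$, with $M_k^{(i)}=0$ before it appears, and let $k_m^{(i)}=\inf\{k\colon M_k^{(i)}=m\}$. Let $\widetilde\cT_k$ be obtained from $\cT_k^*$ by contracting each component $\cR_k^{(i)}$ to a point $\widetilde v_i$, and put $\widetilde W_k^{(i)}=\Leb(\cR_k^{(i)})$. The three theorems below are Theorems 1.4--1.6 of \cite{RW}, whose numbering we quote from the 2016 version. Formula \eqref{Cdef} is a by-product of our proof.

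\begin{theorem}[Weight-length representation]\label{thm1}\leavevmode
\begin{enumerate}
\item[\rm(i)] The process $\big(\widetilde\cT_k,(\widetilde W_k^{(i)},i\ge1),k\ge0\big)$ has the same law as $\big(\cT_k,(W_k^{(i)},i\ge1),k\ge0\big)$.
\item[\rm(ii)] Almost surely, all $k_m^{(i)}$ are finite, and the limits
\begin{equation}\label{Cdef}
1/C^{(i)}:=\lim_{n\to\infty}n^{-\beta}\big(M_n^{(i)}\big)^{\beta'},\qquad i\ge1,
\end{equation}
exist in $(0,\infty)$. The processes $\big(C^{(i)}\cR^{(i)}_{k_m^{(i)}},m\ge1\big)$, $i\ge1$, are independent copies of $(\cF_m,m\ge1)$, and they are jointly independent of $(\widetilde\cT_k,k\ge0)$.
\end{enumerate}
\end{theorem}

The metrics $d_{\rm GH}^\infty$ and $d_{\rm GHP}^\infty$ for marked trees are recalled in Section \ref{secmarked}.

\begin{theorem}[Convergence of two-colour trees]\label{thm2}
Almost surely, $(\cT_k^*,(\cR_k^{(i)},i\ge1))$ converges in $d_{\rm GH}^\infty$ to a compact $\infty$-marked $\bR$-tree $(\cT^*,(\cR^{(i)},i\ge1))$. Contracting each $\cR^{(i)}$ to a point gives a stable tree $\widetilde\cT$ of index $\beta$. The trees $C^{(i)}\cR^{(i)}$, $i\ge1$, are i.i.d.\ Ford CRTs of index $\beta'$, jointly independent of $\widetilde\cT$.
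\end{theorem}

Conversely, start from a stable tree $(\cT,\mu)$ of index $\beta$ and leaves $\Sigma_k$, $k\ge0$, sampled independently from its mass measure $\mu$. Number the branch points $v_i$ as they appear in the trees $\bigcup_{l\le k}[[\rho,\Sigma_l]]$, $k\ge0$. List the connected components of $\cT\setminus\{v_i\}$ not containing $\rho$ as $\cS_0^{(i)},\cS_1^{(i)},\ldots$, in increasing order of least leaf label. Put $P_j^{(i)}=\mu(\cS_j^{(i)})$ and $P^{(i)}=\sum_{j\ge1}P_j^{(i)}$.

\begin{theorem}[Branch point replacement]\label{thm3}
Almost surely, the limits
\[
D^{(i)}=\lim_{m\to\infty}\Big(1-\sum_{j=1}^mP_j^{(i)}/P^{(i)}\Big)^{1-\beta}(1-\beta)^{\beta-1}m^\beta,\qquad i\ge1,
\]
exist in $(0,\infty)$. Define
\begin{equation}\label{Cmass}
1/C^{(i)}:=\big(P^{(i)}\big)^\beta\big(D^{(i)}\big)^{\beta'}=\lim_{m\to\infty}\Big(\sum_{j>m}P_j^{(i)}\Big)^\beta(1-\beta)^{-\beta}m^{\beta\beta'}.
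\end{equation}
Independently, take i.i.d.\ Ford CRTs $\cF^{(i)}$ of index $\beta'$ with leaves $\Omega_m^{(i)}$. Replace $v_i$ by gluing the root of $(C^{(i)})^{-1}\cF^{(i)}$ to $v_i$ and moving $\cS_m^{(i)}$, with its mass, from $v_i$ to $\Omega_m^{(i)}$ for each $m\ge1$. Let $(\cB^{(i)},\mu^{(i)})$ be the result of replacing $v_1,\ldots,v_i$, marked by the $i$ inserted trees and then by $\{\rho\},\{\rho\},\ldots$.

Then $(\cB^{(i)},\mu^{(i)})$ converges a.s.\ in $d_{\rm GHP}^\infty$. The limit is a compact binary CRT, and as a marked tree it has the law of $(\cT^*,(\cR^{(i)},i\ge1))$.
\end{theorem}

The proof in \cite{RW}, the only one known to us, first equips the trees with masses. It then uses strings of beads and coin-tossing sampling, the spinal partitions of the stable tree, and a strengthened coagulation-fragmentation duality. Compactness comes from an embedding into a recursively constructed CRT \cite{RWrec}. We need none of these tools. In particular, we do not reprove the mass versions of the algorithms or the identification of $\cT^*$ with that recursive CRT.

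Our argument is as follows. An edge of length $x$ is cut into about $xn^\beta$ pieces by step $n$, so the lengths are functions of the sequence of combinatorial shapes. That sequence splits into independent Markov chains, one for the contracted tree and one for each component. A marked edge can now be measured in two ways: against the global clock $n$ with exponent $\beta$, or against the clock $M_n^{(i)}$ of its component with exponent $\beta'$. The ratio of the two measurements is \eqref{Cdef}. Compactness follows from a union bound. The only result about continuum random trees that we import is the theorem of Goldschmidt and Haas, which identifies Algorithm \ref{algGH} with the stable tree.

The ingredients have precedents. Laws of edge lengths given the shape, as in our Proposition \ref{density}, appear in \cite[Proposition 3.2]{GH}, \cite[Proposition 18]{HMPW} and \cite[Proposition 4.4]{RW}. The shape chains are those of Marchal \cite{Mar}, Ford \cite{Ford} and \cite[Section 6]{RW}. Lengths as limits of edge counts are familiar from \cite{HMPW,PW}. They are stated for the two-colour model, with details omitted, in \cite[Proposition 6.5]{RW}, but are not used there to prove the theorems above. The closest method is that of S\'enizergues \cite{SenWRT,SenGrow}, who recovers weights from limiting degrees and decomposes growing graphs into blocks that evolve independently on their own clocks. Our compactness argument is a simple case of those of Curien and Haas \cite{CH} and S\'enizergues \cite[Proposition 6]{SenGlue}. The decorated stable trees of \cite{SSS} also replace branch points by metric spaces. They require a distance exponent above $\alpha-1$, whereas ours is $\beta'=\alpha-1$. Our contribution is to see that the counting description alone gives the three theorems, and we prove everything that we need about it.

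Section \ref{secprelim} fixes notation and states the results that we cite. Section \ref{secgen} studies a line-breaking scheme that contains both Algorithms \ref{algFord} and \ref{alg2c}. We prove Theorem \ref{thm1} in Section \ref{sectwo}, and Theorems \ref{thm2} and \ref{thm3} in Section \ref{seclimit}.

\section{Marked $\bR$-trees, Mittag-Leffler distributions and stable trees}\label{secprelim}

\subsection{$\infty$-marked $\bR$-trees}\label{secmarked}

An \emph{$\bR$-tree} is a metric space $(\cT,d)$ in which any two points $x,y$ are joined by a unique arc $[[x,y]]$, and this arc is isometric to an interval. Our trees are rooted, and $c\cT$ denotes $\cT$ with distances multiplied by $c$. The completion of an increasing union of $\bR$-trees is an $\bR$-tree. A \emph{CRT} is a random $\bR$-tree with a diffuse probability measure that is carried by the leaves and charges the subtree above every non-leaf point.

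An \emph{$\infty$-marked} tree is a compact rooted $\bR$-tree with a sequence of non-empty closed connected subsets. For two such trees, $d_{\rm GH}^{[j]}$ is the infimum, over isometric embeddings into a common metric space, of the largest of the following: the distance between the roots, the Hausdorff distance between the trees, and the Hausdorff distances between the $i$th marked sets for $i\le j$. For trees with probability measures, $d_{\rm GHP}^{[j]}$ also includes the Prokhorov distance. As in \cite{RW},
\[
d_{\rm GH}^\infty=\sum_{j\ge1}2^{-j}d_{\rm GH}^{[j]},\qquad d_{\rm GHP}^\infty=\sum_{j\ge1}2^{-j}d_{\rm GHP}^{[j]}.
\]
To \emph{contract} a countable family of disjoint closed subtrees is to take the quotient by the pseudo-metric that assigns to $x,y$ the length of the part of $[[x,y]]$ outside these subtrees.

\subsection{Dirichlet and Mittag-Leffler distributions}\label{secml}

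The density $g_\gamma$ is positive and has moments $\int_0^\infty s^pg_\gamma(s)ds=\Gamma(p+1)/\Gamma(\gamma p+1)$, $p\ge0$; see \cite{Pit}. For $u,x>0$ let $\phi_u(x)=x^{u-1}/\Gamma(u)$. Then
\begin{equation}\label{phi}
\phi_u*\phi_v=\phi_{u+v},\qquad x^p\phi_u(x)=\frac{\Gamma(u+p)}{\Gamma(u)}\phi_{u+p}(x).
\end{equation}
If a length $y$ is split in ${\rm Dirichlet}(u_1,\ldots,u_q)$ proportions, the pieces $y_1,\ldots,y_q$ have density $\prod_j\phi_{u_j}(y_j)/\phi_{u_1+\cdots+u_q}(y)$ with respect to $dy_1\cdots dy_{q-1}$. By \eqref{phi} and the moment formula, with $s=x_1+\cdots+x_q$,
\begin{equation}\label{norm}
\int_{(0,\infty)^q}s\,g_\gamma(s)\prod_{j=1}^q\phi_{u_j}(x_j)\,dx=\frac1{\gamma\,\Gamma(\gamma(u_1+\cdots+u_q))}.
\end{equation}
In particular, for $\theta>0$, the density of $\ML(\gamma,\theta)$ is $\gamma\Gamma(\theta)\,s\,g_\gamma(s)\phi_{\theta/\gamma}(s)$.

\subsection{The stable tree and two classical lemmas}

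We normalise the stable tree $(\cT,\mu)$ as in \cite{GH}. It is compact, and $\mu$ is diffuse, has full support and is carried by the leaves \cite{DLG}.

\begin{theorem}[{\cite[Theorem 1.5]{GH}}]\label{GHthm}
Let $\Sigma_k$, $k\ge0$, be sampled independently from $\mu$. Then $\big(\bigcup_{l\le k}[[\rho,\Sigma_l]],k\ge0\big)$ has the same law as the sequence $(\cT_k,k\ge0)$ of Algorithm \ref{algGH}. Hence the completion of $\bigcup_k\cT_k$ is a stable tree of index $\beta$.
\end{theorem}

\begin{lemma}[L\'evy; {\cite[Theorem 12.15]{Wil}}]\label{levy}
Let $(A_n)$ be events adapted to a filtration $(\mathcal H_n)$. Almost surely, if one of $\sum_{l\le n}\mathbf 1_{A_l}$ and $\sum_{l\le n}\bP(A_l\mid\mathcal H_{l-1})$ tends to infinity, then their ratio tends to $1$.
\end{lemma}

\begin{lemma}[Monotone density theorem; {\cite[Theorem 1.7.2]{BGT}}]\label{mono}
If $u_n\ge0$ is non-increasing and $\sum_{l\le n}u_l\sim\Lambda n^\kappa$ with $\Lambda>0$ and $\kappa\in(0,1)$, then $u_n\sim\kappa\Lambda n^{\kappa-1}$.
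\end{lemma}

\section{Line-breaking with edge parameters}\label{secgen}

Fix $w_0,c_1,\ldots,c_q>0$, and put $\gamma=1/(1+c_1+\cdots+c_q)$ and $\theta_n=\gamma w_0+n$. In this section, $(S_n,n\ge0)$ is the Mittag-Leffler Markov chain of index $\gamma$ started from $\ML(\gamma,\theta_0)$, and $\Delta_n=S_n-S_{n-1}$.

\begin{algorithm}\label{alggen}
We grow rooted trees $\cX_n$ in which each edge $e$ has a length $x_e$ and a \emph{parameter} $w(e)$. Let $\cX_0$ be one edge with length $S_0$ and parameter $w_0$. To pass from $n$ to $n+1$,
\begin{enumerate}
\item choose an edge $e$ with probability $x_e/S_n$;
\item cut it at a $\Beta(1,w(e))$ proportion, giving parameter $1$ to the piece nearer the root and parameter $w(e)$ to the other piece;
\item graft at the cut point a path of $q$ edges with parameters $c_1,\ldots,c_q$ in this order, whose lengths split $\Delta_{n+1}$ in ${\rm Dirichlet}(c_1,\ldots,c_q)$ proportions.
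\end{enumerate}
\end{algorithm}

The lengths in $\cX_n$ sum to $S_n$, and the parameters sum to $\theta_n/\gamma$. Two cases concern us.
\begin{itemize}
\item The choice $w_0=a$, $q=1$, $c_1=a$ gives $\gamma=\beta'$ and $\theta_0=1-\beta'$. This is Algorithm \ref{algFord}, with $\cF_m=\cX_{m-1}$. External edges have parameter $a$ and internal edges have parameter $1$.
\item The choice $w_0=1$, $q=2$, $(c_1,c_2)=(a,1)$ gives $\gamma=\theta_0=\beta$. This is Algorithm \ref{alg2c}. External edges of components have parameter $a$ and all other edges have parameter $1$.
\end{itemize}
The \emph{shape} $G_n$ of $\cX_n$ is its rooted graph, with the parameters and with the leaves labelled as they appear. It determines the earlier shapes. Passing from $G_n$ to $G_{n+1}$ amounts to naming the chosen edge.

\subsection{The distribution of shapes and lengths}

\begin{prop}\label{density}
The shapes form a Markov chain in which the edge $e$ of $G_n$ is chosen with probability $\gamma w(e)/\theta_n$. Given $G_n$, the edge lengths of $\cX_n$ have density
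\begin{equation}\label{dens}
p_{G_n}(x)=\gamma\,\Gamma(\theta_n)\,s\,g_\gamma(s)\prod_{e}\phi_{w(e)}(x_e),\qquad\text{where }s=\sum_ex_e.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{norm}, each $p_{G_n}$ is a probability density, and $p_{G_0}$ is that of $\ML(\gamma,\theta_0)$. Assume \eqref{dens} for $n$ and condition on $G_n$. Suppose that $e$ is chosen and cut into lengths $x'$ and $x''$, with $x'$ nearer the root, and that the new edges have lengths $y_1,\ldots,y_q$. Put $x_e=x'+x''$ and $t=s+\sum_jy_j$. By \eqref{trans}, $f_\gamma(s,t)=\gamma\phi_{c_1+\cdots+c_q}(t-s)\,tg_\gamma(t)/g_\gamma(s)$. The changes of variables have Jacobian $1$, so the joint density of this choice and of the edge lengths of $\cX_{n+1}$ is
\[
p_{G_n}(x)\cdot\frac{x_e}{s}\cdot\frac{\phi_1(x')\phi_{w(e)}(x'')}{\phi_{w(e)+1}(x_e)}\cdot\gamma\,\frac{t\,g_\gamma(t)}{g_\gamma(s)}\prod_{j=1}^q\phi_{c_j}(y_j).
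\]
The factor $sg_\gamma(s)$ cancels. Since $x_e\phi_{w(e)}(x_e)=w(e)\phi_{w(e)+1}(x_e)$ and $\Gamma(\theta_{n+1})=\theta_n\Gamma(\theta_n)$, what remains is $\gamma w(e)/\theta_n$ times $p_{G_{n+1}}$ evaluated at the new lengths. This gives both the transition probability and \eqref{dens} for $n+1$.
\end{proof}

\begin{corollary}\label{growth}
Almost surely, $S_n\sim n^{1-\gamma}/\gamma$ and $\Delta_n=o(n^{-\gamma/2})$.
\end{corollary}

\begin{proof}
Let $X$ be the total length of a set of edges of $G_n$ whose parameters sum to $u$. By \eqref{phi}, \eqref{norm} and \eqref{dens},
\[
\bE[X^p\mid G_n]=\frac{\Gamma(u+p)}{\Gamma(u)}\,\frac{\Gamma(\theta_n)}{\Gamma(\theta_n+\gamma p)},\qquad p>0.
\]
Recall that $\Gamma(z+b)/\Gamma(z)=z^b(1+O(1/z))$ as $z\to\infty$. For $X=S_n$ we have $u=\theta_n/\gamma$, and $p=1,2$ give $\bE[(\gamma n^{\gamma-1}S_n-1)^2]=O(1/n)$. Hence $\gamma n^{\gamma-1}S_n\to1$ a.s.\ along the squares, and then along all integers because $S_n$ increases. For $X=\Delta_n$ we have $u=1/\gamma-1$, and $p=4/\gamma$ gives $\bE[(n^{\gamma/2}\Delta_n)^p]=O(n^{-2})$, which is summable.
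\end{proof}

\subsection{Lengths as limits of edge counts}

For an edge $e$ of $\cX_k$ and $n\ge k$, let $N_n(e)$ be the number of edges of $\cX_n$ into which $e$ has been cut. This number can be read from $G_n$.

\begin{prop}\label{count}
Almost surely, $n^{-\gamma}N_n(e)\to x_e\in(0,\infty)$ for every $k$ and every edge $e$ of $\cX_k$. In particular, $(\cX_n,n\ge0)$ is a.s.\ a measurable function of $(G_n,n\ge0)$.
\end{prop}

\begin{proof}
Condition on $\cX_k$ and on the whole chain $(S_n)$. For $l\ge k$, the segment $e$ is a union of edges of $\cX_l$. So $N_{l+1}(e)=N_l(e)+1$ with probability $x_e/S_l$, whatever happened before, and otherwise the count is unchanged. By Lemma \ref{levy} and Corollary \ref{growth},
\[
N_n(e)\sim x_e\sum_{k\le l<n}\frac1{S_l}\sim x_e\sum_{1\le l<n}\gamma l^{\gamma-1}\sim x_en^\gamma.\qedhere
\]
\end{proof}

\subsection{Compactness}

\begin{prop}\label{compact}
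Let $\cX$ be the completion of $\bigcup_n\cX_n$. Almost surely, $\varepsilon_n:=\sup_{x\in\cX}d(x,\cX_n)\to0$, and $\cX$ is compact.
\end{prop}

\begin{proof}
Condition on $(S_n)$. Call $\cX_j\setminus\cX_{j-1}$ \emph{branch $j$}, and write $j\to j'$ if branch $j'$ is grafted on branch $j$. For $1\le j<j'$, this has probability $\Delta_j/S_{j'-1}$ given $\cX_{j'-1}$. Let $k=2^r$, and let $A_r$ be the event that $j_0\to j_1\to\cdots\to j_r$ for some $k<j_0<\cdots<j_r\le2k$. Then
\[
\bP\big(A_r\mid(S_n)\big)\le\sum_{k<j_0<\cdots<j_r\le2k}\ \prod_{l=0}^{r-1}\frac{\Delta_{j_l}}{S_k}\le\frac{k}{r!}\Big(\frac{S_{2k}-S_k}{S_k}\Big)^r.
\]
Since $S_{2k}/S_k\to2^{1-\gamma}<2$, this is at most $2^r/r!$ for large $r$. So a.s.\ only finitely many $A_r$ occur.

If $A_r$ fails, the path from any point of $\cX_{2k}$ to $\cX_k$ runs through at most $r$ branches, all with index above $k$. By Corollary \ref{growth}, its length is at most $r2^{-\gamma r/2}$ for large $r$. These bounds are summable in $r$, so $\varepsilon_n\to0$. Each $\cX_n$ is compact, so the complete space $\cX$ is totally bounded.
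\end{proof}

\section{The two-colour construction, and the proof of Theorem \ref{thm1}}\label{sectwo}

\subsection{Identification of the stable line-breaking construction}

\begin{proof}[Proof of Theorem \ref{thm1}{\rm(i)}]
Given the past, the cut point in Algorithm \ref{alg2c} lies in $\cR_k^{(i)}$ with probability $\widetilde W_k^{(i)}/S_k$, and it has density $1/S_k$ on the unmarked edges. Its image in $\widetilde\cT_k$ therefore has law $S_k^{-1}(\Leb+\sum_i\widetilde W_k^{(i)}\delta_{\widetilde v_i})$. After contraction, step 3 grafts a segment of length $B_k\Delta_{k+1}$ at this image and adds $(1-B_k)\Delta_{k+1}$ to its weight. This is Algorithm \ref{algGH}.
\end{proof}

\subsection{Identification of the marked subtrees}

By Proposition \ref{count}, every edge is cut infinitely often. Hence infinitely many components appear, and $M_n^{(i)}\to\infty$ for each $i$. Let $G_n^*$, $\widetilde G_n$ and $H_m^{(i)}$ be the shapes of $\cT_n^*$, $\widetilde\cT_n$ and $\cR^{(i)}_{k_m^{(i)}}$, each with its leaves labelled as they appear.

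\begin{lemma}\label{factor}
The sequences $\widetilde G=(\widetilde G_n,n\ge0)$ and $H^{(i)}=(H_m^{(i)},m\ge1)$, $i\ge1$, are independent. Each $H^{(i)}$ has the law of the sequence of shapes in Algorithm \ref{algFord}.
\end{lemma}

\begin{proof}
A component with $m$ leaves has $m$ external and $m-1$ internal edges. Its parameters sum to $ma+m-1$, whatever its shape. By Proposition \ref{density}, a step of $(G_n^*)$ can therefore be made in two stages.

First choose an unmarked edge or an existing component, with probabilities proportional to $1$ for each edge and to $(1+a)M_n^{(i)}-1$ for component $i$. This determines $\widetilde G_{n+1}$. Since $M_n^{(i)}+2$ is the degree of $\widetilde v_i$ in $\widetilde G_n$, the probabilities depend only on $\widetilde G_n$, and $\widetilde G$ is a Markov chain. Second, if a component was chosen, choose one of its edges with probability proportional to its parameter. By Proposition \ref{density} for Algorithm \ref{algFord}, this is one step of the Ford shape chain.

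Now take independent chains, one with the law of $\widetilde G$ and one Ford shape chain for each $i$. Start the $i$th Ford chain when $\widetilde v_i$ appears, and advance it by one step whenever $\widetilde v_i$ is chosen. Assemble the shapes as in Algorithm \ref{alg2c}. Given the past, the unused steps of each Ford chain still follow its transition rule, so the assembled process makes exactly the two-stage steps above. It is thus a copy of $(G_n^*)$. Since $M_n^{(i)}\to\infty$, its sequences $\widetilde G,H^{(1)},H^{(2)},\ldots$ are the independent chains that we started from.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}{\rm(ii)}]
For an edge $e$ of $H_m^{(i)}$ and $l\ge m$, let $N_l^{(i)}(e)$ be the number of edges of $H_l^{(i)}$ into which it has been cut. Apply Proposition \ref{count} to Algorithm \ref{algFord}. By Lemma \ref{factor}, the limits
\[
x_e'=\lim_{l\to\infty}l^{-\beta'}N_l^{(i)}(e)\in(0,\infty)
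\]
exist a.s., and giving these lengths to the edges of $H_m^{(i)}$, $m\ge1$, produces a copy $(\cF_m^{(i)},m\ge1)$ of $(\cF_m,m\ge1)$. This copy is a function of $H^{(i)}$.

Next apply Proposition \ref{count} to Algorithm \ref{alg2c}. The edges of $\widetilde\cT_k$ are the unmarked edges of $\cT_k^*$, and their counts $N_n(e)$ can be read from $\widetilde G_n$. So $(\widetilde\cT_k,k\ge0)$ is a function of $\widetilde G$. By Lemma \ref{factor}, this process and the processes $(\cF_m^{(i)},m\ge1)$, $i\ge1$, are all independent.

Finally, let $e$ be an edge of $\cR^{(i)}_{k_m^{(i)}}$, of length $x_e$, and write $M_n=M_n^{(i)}$. For $n\ge k_m^{(i)}$ we have $N_n(e)=N_{M_n}^{(i)}(e)$. Therefore
\[
n^{-\beta}M_n^{\beta'}=\frac{n^{-\beta}N_n(e)}{M_n^{-\beta'}N_{M_n}^{(i)}(e)}\longrightarrow\frac{x_e}{x_e'}\in(0,\infty)\qquad\text{a.s.}
\]
The left-hand side depends on neither $e$ nor $m$. So the limit \eqref{Cdef} exists, and $C^{(i)}x_e=x_e'$ for all these edges. In other words,
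\begin{equation}\label{ident}
C^{(i)}\cR^{(i)}_{k_m^{(i)}}=\cF_m^{(i)}\qquad\text{for all }i,m\ge1.\qedhere
\end{equation}
\end{proof}

\section{Continuum limits}\label{seclimit}

\subsection{Convergence of two-colour trees, and the proof of Theorem \ref{thm2}}

Let $(\cT^*,d)$ be the completion of $\bigcup_k\cT_k^*$. By Proposition \ref{compact}, it is compact and $\varepsilon_k=\sup_{x\in\cT^*}d(x,\cT_k^*)\to0$. Let $\cR^{(j)}$ be the closure of $\bigcup_{k\ge k_1^{(j)}}\cR_k^{(j)}$ in $\cT^*$. For $i\ge0$, define the pseudo-metric
\[
d_i(x,y)=\Leb\Big([[x,y]]\setminus\bigcup_{j>i}\cR^{(j)}\Big),
\]
and let $\pi_i\colon\cT^*\to\cT^{[i]}$ be the quotient map. Thus $\cT^{[i]}$ retains the first $i$ components, and $\widetilde\cT=\cT^{[0]}$.

\begin{lemma}\label{contract}
The sets $\cR^{(j)}$ are disjoint, and the following hold for each $i\ge0$.
\begin{enumerate}
\item[\rm(i)] The space $\cT^{[i]}$ is compact. It is the completion of the increasing union over $k$ of the trees obtained from $\cT_k^*$ by contracting the $\cR_k^{(j)}$, $j>i$.
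\item[\rm(ii)] We have $0\le d-d_i\le2\varepsilon_i$.
\item[\rm(iii)] For $x\ne y$, $\pi_i(x)=\pi_i(y)$ if and only if $x,y\in\cR^{(j)}$ for some $j>i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the nearest-point projection onto $\cT_k^*$. For all large $n$, it maps $\cR_n^{(j)}$ onto $\cR_k^{(j)}$ if $k\ge k_1^{(j)}$, and onto one fixed point otherwise. By continuity, it does the same to $\cR^{(j)}$. The components present in $\cT_k^*$ are disjoint, so the $\cR^{(j)}$ are disjoint. Also, $\cR^{(j)}\cap\cT_k^*$ equals $\cR_k^{(j)}$ if $k\ge k_1^{(j)}$, and has at most one point otherwise. This identifies $\pi_i(\cT_k^*)$ with the contracted tree in (i), and (i) follows because $\pi_i$ is $1$-Lipschitz and onto.

Any arc $[[x,y]]$ lies in $\cT_k^*$, except for at most two end pieces, each of length at most $\varepsilon_k$. Take $k=i$. For $j>i$ we have $k_1^{(j)}\ge j>i$, so $\cR^{(j)}\cap\cT_i^*$ has length zero. This gives (ii).

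For (iii), suppose that $x\ne y$ and $d_i(x,y)=0$. Each non-degenerate closed arc in the interior of $[[x,y]]$ lies in some $\cT_k^*$. It has no length outside the finitely many disjoint closed components $\cR_k^{(j)}$, $j>i$, present in $\cT_k^*$. So it is covered by them and, being connected, lies in one of them. Letting the arc grow gives $x,y\in\cR^{(j)}$ for a single $j>i$. The converse is clear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
In a compact space, an increasing sequence of compact sets converges in Hausdorff distance to the closure of its union. This applies in $\cT^*$ to $(\cT_k^*)$ and to each $(\cR_k^{(i)},k\ge k_1^{(i)})$. So we have convergence in every $d_{\rm GH}^{[j]}$. These distances are all at most ${\rm diam}(\cT^*)$, which gives convergence in $d_{\rm GH}^\infty$.

By Lemma \ref{contract}(i), $\widetilde\cT$ is the completion of $\bigcup_k\widetilde\cT_k$. It is a stable tree by Theorems \ref{thm1}(i) and \ref{GHthm}. By \eqref{ident}, $C^{(i)}\cR^{(i)}$ is the completion of $\bigcup_m\cF_m^{(i)}$, which is a Ford CRT. The independence follows from Theorem \ref{thm1}(ii).
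\end{proof}

\subsection{Branch point replacement, and the proof of Theorem \ref{thm3}}

We first check that the two definitions of $C^{(i)}$ agree. In the setting of Theorem \ref{thm3}, fix $i$ and write $\cT_n=\bigcup_{l\le n}[[\rho,\Sigma_l]]$. Let $\tau$ be the first $n$ for which $v_i$ is a branch point of $\cT_n$, and put $M_n=\deg(v_i,\cT_n)-2$ for $n\ge\tau$. By Theorems \ref{GHthm} and \ref{thm1}, the limit $\Lambda=\lim_nn^{\beta-1}M_n$ exists a.s.\ in $(0,\infty)$, and the limit in \eqref{Cdef} corresponds to $\Lambda^{\beta'}$.

\begin{lemma}\label{scale}
Almost surely, $D^{(i)}=\Lambda(P^{(i)})^{\beta-1}$, and both expressions in \eqref{Cmass} equal $\Lambda^{\beta'}$.
\end{lemma}

\begin{proof}
Let $Q_m=\sum_{j>m}P_j^{(i)}$. For $n\ge\tau$, $Q_{M_n}$ is the total mass of the components of $\cT\setminus\{v_i\}$ that $\cT_n$ does not meet. It is therefore the conditional probability that $M_{n+1}=M_n+1$, given $(\cT,\mu)$ and $\Sigma_0,\ldots,\Sigma_n$. By Lemma \ref{levy},
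\[
\sum_{\tau\le l<n}Q_{M_l}\sim M_n\sim\Lambda n^{1-\beta}.
\]
The summands are non-increasing, so $Q_{M_n}\sim(1-\beta)\Lambda n^{-\beta}$ by Lemma \ref{mono}. Now $M_n$ takes every positive integer value, and $n\sim(M_n/\Lambda)^{1/(1-\beta)}$. Hence
\[
Q_m\sim(1-\beta)\Lambda^{1/(1-\beta)}m^{-\beta'}\qquad\text{as }m\to\infty.
\]
Substituting this into the definition of $D^{(i)}$ and into \eqref{Cmass} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
The sequence $(\cT_n)$ determines $(\cT,\mu,(\Sigma_n))$: the tree is the completion of the union, $\Sigma_n$ is the leaf added at step $n$, and $\mu$ is the limit of the empirical measures of these leaves. By Theorems \ref{GHthm} and \ref{thm1}, we may therefore take $\cT_n=\widetilde\cT_n$ and $\cT=\widetilde\cT$, and use the Ford trees of \eqref{ident}. By Lemma \ref{scale}, the tree inserted at $v_j$ is then $\cR^{(j)}$.

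\emph{Identification of $\cB^{(i)}$.} Consider the subtree of $\cB^{(i)}$ spanned by $\rho,\Sigma_0,\ldots,\Sigma_n$. It arises from $\widetilde\cT_n$ by inserting $\cR_n^{(j)}$ at each branch point $v_j$ with $j\le i$. The part of $\widetilde\cT_n$ in $\cS_0^{(j)}$ is attached at the root of $\cR_n^{(j)}$, and the part in $\cS_m^{(j)}$ at its $m$th leaf. Algorithm \ref{alg2c} places these parts in the same positions. So this subtree is $\cT_n^*$ with the components $j>i$ contracted. These subtrees have dense union in $\cB^{(i)}$, which is compact because each replacement moves subtrees whose heights tend to $0$. By Lemma \ref{contract}(i), $\cB^{(i)}=\cT^{[i]}$, with marked sets $\pi_i(\cR^{(j)})$, $j\le i$.

\emph{Masses.} The map $\pi_0$ is continuous between compact spaces. By Lemma \ref{contract}(iii), it restricts to a homeomorphism from $\cT^*\setminus\bigcup_j\cR^{(j)}$ onto $\cT\setminus\{v_j,j\ge1\}$. Since $\mu$ is diffuse, there is exactly one probability measure $\mu^*$ on $\cT^*$ that projects to $\mu$. Likewise, $\mu^{(i)}$ is the only probability measure on $\cB^{(i)}$ that projects to $\mu$. Hence $\mu^{(i)}=(\pi_i)_*\mu^*$.

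\emph{Convergence.} By Lemma \ref{contract}(ii), setting
\[
\delta(x,\pi_i(z))=\varepsilon_i+\inf_{y\in\cT^*}\big(d(x,y)+d_i(y,z)\big),\qquad x,z\in\cT^*,
\]
extends the two metrics to a metric on the disjoint union of $\cT^*$ and $\cB^{(i)}$. In this metric, $\pi_i$ moves each point by $\varepsilon_i$. It maps the root, the first $i$ marked sets and the measure to their counterparts. So the $d_{\rm GHP}^\infty$ distance between $(\cB^{(i)},\mu^{(i)})$ and $(\cT^*,(\cR^{(j)},j\ge1),\mu^*)$ is at most $\varepsilon_i+2^{-i}{\rm diam}(\cT^*)$, which tends to $0$.

\emph{The limit is a binary CRT.} For $x\in\cT^*$, each component of $\cT^*\setminus\{x\}$ is open and so meets $\bigcup_k\cT_k^*$. This union is connected, and grafts occur only at interior points of edges. Hence all degrees in $\cT^*$ are at most $3$, and the $\Sigma_k$ and all points outside the union are leaves. A non-leaf point $x$ therefore lies in $[[\rho,\Sigma_k]]\setminus\{\Sigma_k\}$ for some $k$. The edge of $\cT_k^*$ ending in $\Sigma_k$ is unmarked, so $d_0(x,\Sigma_k)>0$. Consequently $\pi_0(x)$ is not a leaf of $\cT$, and the subtree above $x$ contains the preimage of a ball around $\pi_0(\Sigma_k)$. Since $\mu$ is diffuse, carried by the leaves and of full support, $\mu^*$ is diffuse, is carried by the leaves and charges the subtree above $x$.
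\end{proof}

\begin{remark}[The case $\beta=1/2$]\label{brownian}
Here $a=0$ and, by convention, $B_k=1$. All weights vanish and each component is a single point. The assertions about Ford trees are void, as $\beta'=1$. Algorithms \ref{algGH} and \ref{alg2c} both reduce to Algorithm \ref{alggen} with $w_0=q=c_1=1$, so $\cT_k^*=\widetilde\cT_k=\cT_k$. Proposition \ref{compact} and Theorem \ref{GHthm} give convergence to a compact limit, the Brownian CRT. Each marked set is eventually constant, so the convergence holds in $d_{\rm GH}^\infty$. Branch point replacement changes nothing.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ald} D. Aldous. The continuum random tree. I. \emph{Ann. Probab.} 19 (1991), 1--28.

\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels. \emph{Regular Variation}. Cambridge University Press, 1987.

\bibitem{CH} N. Curien and B. Haas. Random trees constructed by aggregation. \emph{Ann. Inst. Fourier} 67 (2017). arXiv:1411.4255.

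\bibitem{DLG} T. Duquesne and J.-F. Le Gall. Probabilistic and fractal aspects of L\'evy trees. \emph{Probab. Theory Related Fields} 131 (2005), 553--603.

\bibitem{Ford} D. J. Ford. Probabilities on cladograms: introduction to the alpha model. arXiv:math/0511246, 2005.

\bibitem{GH} C. Goldschmidt and B. Haas. A line-breaking construction of the stable trees. \emph{Electron. J. Probab.} 20 (2015), no. 16, 1--24. arXiv:1407.5691.

\bibitem{HMPW} B. Haas, G. Miermont, J. Pitman and M. Winkel. Continuum tree asymptotics of discrete fragmentations and applications to phylogenetic models. \emph{Ann. Probab.} 36 (2008), 1790--1837.

\bibitem{Mar} P. Marchal. A note on the fragmentation of a stable tree. In \emph{Fifth Colloquium on Mathematics and Computer Science}, DMTCS Proc. AI, 2008.

\bibitem{Pit} J. Pitman. \emph{Combinatorial Stochastic Processes}. Lecture Notes in Math. 1875, Springer, 2006.

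\bibitem{PW} J. Pitman and M. Winkel. Regenerative tree growth: binary self-similar continuum random trees and Poisson--Dirichlet compositions. \emph{Ann. Probab.} 37 (2009), 1999--2041.

\bibitem{RW} F. Rembart and M. Winkel. A binary embedding of the stable line-breaking construction. arXiv:1611.02333, 2016. Published in \emph{Stochastic Process. Appl.} 163 (2023), 424--472.

\bibitem{RWrec} F. Rembart and M. Winkel. Recursive construction of continuum random trees. \emph{Ann. Probab.} 46 (2018). arXiv:1607.05323.

\bibitem{SenGlue} D. S\'enizergues. Random gluing of metric spaces. \emph{Ann. Probab.} 47 (2019). arXiv:1707.09833.

\bibitem{SenWRT} D. S\'enizergues. Geometry of weighted recursive and affine preferential attachment trees. \emph{Electron. J. Probab.} 26 (2021). arXiv:1904.07115.

\bibitem{SenGrow} D. S\'enizergues. Growing random graphs with a preferential attachment structure. \emph{ALEA} 19 (2022). arXiv:2002.09999.

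\bibitem{SSS} D. S\'enizergues, S. \"O. Stef\'ansson and B. Stufler. Decorated stable trees. arXiv:2205.02968, 2022.

\bibitem{Wil} D. Williams. \emph{Probability with Martingales}. Cambridge University Press, 1991.

\end{thebibliography}

\end{document}
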